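# A short proof that fair and efficient repeated allocations exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Igarashi, Lackner, Nardi and Novaro proved that, for rational additive utilities over goods and chores, some finite sequence of allocations is envy-free and Pareto-optimal overall and PROP[1,1] in every round. We prove this by two short extremal arguments, using no market equilibrium, fixed-point theorem or decomposition theorem. The proof gives the stronger guarantee PROP1 in every round. It also yields the other main positive results of their paper and answers one of their open questions.

## 1. Introduction

### Definitions

There are $n$ agents and a set $I$ of $m$ items. Agent $i$ has a utility $u_i(o)$, of either sign, for each item $o$. Functions on items extend additively to sets. An *allocation* is a partition $\pi=(\pi_1,\dots,\pi_n)$ of $I$, with empty parts allowed.

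For a *sequence* of allocations $\pi^1,\dots,\pi^k$, one per round, put $U_{ij}=\sum_t u_i(\pi^t_j)$. The sequence is

- *envy-free* (EF) if $U_{ii}\ge U_{ij}$ for all $i,j$;
- *proportional* if $U_{ii}\ge k\,u_i(I)/n$ for all $i$;
- *Pareto-optimal* (PO) if no sequence of length $k$ increases some $U_{ii}$ and decreases none.

Averaging over $j$ shows that EF implies proportionality.

Write $S\triangle o$ for the set obtained from $S$ by adding $o$ if it is absent and removing it if it is present. An allocation is *PROP1* if each agent $i$ has $u_i(\pi_i)\ge u_i(I)/n$, or $u_i(\pi_i\triangle o)\ge u_i(I)/n$ for some $o$. The weaker notion *PROP[1,1]* lets her both add one item and remove one.

> **Theorem.** If all utilities are rational, then for some $k\ge1$ there is an EF and PO sequence of length $k$ in which every round is PROP1.

### Previous results

Igarashi, Lackner, Nardi and Novaro [1] proved the Theorem with PROP[1,1] in place of PROP1. They obtained PROP1 when all items are goods or all are chores. Their proof, the only one we know, follows Aziz, Freeman, Shah and Vaish [2] and has three parts.

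1. It imports a rational EF and PO fractional allocation from the theory of competitive equilibria for mixed manna [3, 4].
2. It decomposes that allocation using the bihierarchy theorem of Budish, Che, Kojima and Milgrom [5].
3. It makes two separate telescoping estimates, one for goods and one for chores.

The other three main positive results of [1] concern a prescribed number of rounds and have separate proofs. We recall and reprove them in Section 4.

There are other routes to EF and PO fractional allocations. Cole and Tao [6] use Kakutani's theorem (see also [7]), and Barman and Verma [8] use the KKM theorem and a limit argument.

For mixed goods and chores, a single PROP1 and PO allocation exists [9]. So does a lottery that is envy-free ex ante and envy-free up to one item ex post [10]. The first result does not give envy-freeness, and the second does not give efficiency. Cookson, Ebadian and Shah [11] shortened the proof of a two-agent result of [1], for goods and without efficiency.

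### What is new

The main contribution is the proof. Lemma 1 replaces part 1 above and proves what was imported there. Lemma 2 replaces parts 2 and 3, as well as the three two-agent algorithms that give per-round fairness in [1]. Both lemmas treat goods and chores together.

The proof also improves on [1] in three ways.

- It gives PROP1 in place of PROP[1,1].
- When $n$ divides $k$, it adds per-round PROP1 to overall proportionality and PO. The conclusion of [1] asks whether a per-round guarantee is possible here.
- It gives an explicit bound on the number of rounds in the Theorem.

Beyond elementary calculus, we use only two textbook facts.

- **Minimax theorem (von Neumann).** If every convex combination of the columns of a real matrix has a nonnegative entry, then some convex combination of its rows has all entries nonnegative.
- **Rational vertices.** A nonempty polytope defined by rational linear constraints has a rational vertex.

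### Sources of ideas

Choosing welfare weights to achieve fairness is classical. The observation that a much larger weight prevents envy appears in [6]. The function minimized in Lemma 1 comes from the dual of the Eisenberg–Gale program [12]; see [13] for chores. Confining the logarithms of the weights to the permutahedron is, to our knowledge, new.

In Lemma 2, counting items along sorted prefixes follows [5, 2]. Rebalancing two rounds at a time follows de Werra's method for balanced edge colourings [14]. Pairing consecutive items and two-colouring is a known device; see [15]. Our addition is to rank goods and chores in one list, by absolute value, and to count them with signs. This is why only one item is lost.

## 2. Overall fairness and efficiency

**Lemma 1.** *If all utilities are rational, there is an EF and PO sequence of some length $k\ge 1$.*

*Proof.* **Choose weights.** Fix $M>1$ such that $M|u_i(o)|>|u_j(o)|$ for all $i,j,o$ with $u_i(o)\ne0$. Let $Z\subset\mathbb R^n$ be the permutahedron, that is, the convex hull of the permutations of $(1,\dots,n)$. For each allocation $\pi$ put
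$$f_\pi(y)=\sum_i M^{y_i}u_i(\pi_i).$$
Let $z$ minimize the continuous function $F=\max_\pi f_\pi$ on the compact set $Z$.

Put $w_i=M^{z_i}$ and $p(o)=\max_i w_iu_i(o)$. Let $\mathcal A$ be the set of allocations with $f_\pi(z)=F(z)$. These are exactly the allocations that give each item $o$ to a highest bidder, where agent $i$ bids $w_iu_i(o)$. For all $\pi\in\mathcal A$ and all $i,j$,
$$w_i\bigl(u_i(\pi_i)-u_i(\pi_j)\bigr)\ \ge\ p(\pi_i)-p(\pi_j),\tag{1}$$
$$z_i\ge z_j+1\quad\Longrightarrow\quad u_i(\pi_i)\ge0\ge u_i(\pi_j).\tag{2}$$
Here (1) holds because $w_iu_i(o)\le p(o)$, with equality on $\pi_i$. In (2) we have $w_i\ge Mw_j$. So $j$ strictly outbids $i$ whenever $u_i(o)<0$, and $i$ strictly outbids $j$ whenever $u_i(o)>0$.

**Choose a lottery.** For $\pi\in\mathcal A$ and $y\in Z$, the derivative of $f_\pi$ at $z$ in the direction $y-z$ is $\ln M$ times
$$g(\pi,y)=\sum_i p(\pi_i)(y_i-z_i).$$
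For each $y\in Z$, some $\pi\in\mathcal A$ has $g(\pi,y)\ge0$. Otherwise a small step from $z$ towards $y$ would lower every $f_\pi$ with $\pi\in\mathcal A$. By continuity the finitely many other $f_\pi$ would stay below $F(z)$, contradicting the choice of $z$.

Since $g$ is affine in $y$, the minimax theorem applies, with rows indexed by $\mathcal A$ and columns by the permutations. It gives a random $\pi\in\mathcal A$ with $\mathbb E\,g(\pi,y)\ge0$ for all $y\in Z$. Writing $b_i=\mathbb E\,p(\pi_i)$, this says that
$$z\text{ minimizes } b\cdot y\text{ over }y\in Z.$$

**The lottery is envy-free.** We claim that
$$\mathbb E\,u_i(\pi_i)\ \ge\ \mathbb E\,u_i(\pi_j)\qquad\text{for all }i,j.\tag{3}$$
If $b_i\ge b_j$, take expectations in (1). If $b_i<b_j$, then every permutation $y$ minimizing $b\cdot y$ has $y_i\ge y_j+1$, since otherwise exchanging $y_i$ and $y_j$ would lower $b\cdot y$. The minimizer $z$ is a convex combination of these permutations. Hence $z_i\ge z_j+1$, and (2) applies.

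**Clear denominators.** The distributions $\lambda$ on $\mathcal A$ satisfying (3) form a nonempty polytope. Its constraints are rational, because the weights do not appear in them. Take a rational vertex $\lambda$ with common denominator $k$, and use each $\pi\in\mathcal A$ in $k\lambda_\pi$ rounds.

This sequence is EF by (3). It maximizes $\sum_i w_iU_{ii}$ among sequences of length $k$, and all $w_i$ are positive, so it is PO. ∎

## 3. Balancing the rounds

A *rearrangement* of a sequence is a sequence of the same length in which each agent receives each item the same number of times. Rearranging preserves every $U_{ij}$, and hence EF, proportionality and PO.

Call a sequence *consistent* if there are signs $\sigma(o)\in\{+1,-1\}$ such that $u_i(o)=\sigma(o)|u_i(o)|$ whenever $i$ receives $o$ in some round. Every PO sequence is consistent. Otherwise some item goes to an agent who values it negatively while another agent values it positively, and handing over that copy helps both.

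Call a sequence *balanced* if, for every agent $i$ and all rounds $s,t$ with $u_i(\pi_i^s)>u_i(\pi_i^t)$, some item $o$ satisfies
$$u_i(\pi_i^t\triangle o)\ \ge\ u_i(\pi_i^s).$$

**Lemma 2.** *For arbitrary real utilities, every consistent sequence has a balanced rearrangement.*

*Proof.* For each agent $i$, fix a ranking of the items by nonincreasing $|u_i(o)|$. Let $c^t_{i\ell}$ be the sum of $\sigma(o)$ over those $o\in\pi_i^t$ that are among her top $\ell$ items, for $1\le\ell\le m$. Choose a rearrangement minimizing
$$\Phi=\sum_{t,i,\ell}\bigl(c^t_{i\ell}\bigr)^2 .$$

Fix rounds $s\ne t$. Agent $i$'s *list* consists of the items she receives in exactly one of these two rounds, in the order of her ranking. Give an entry $o$ the *mark* $\varepsilon_i(o)=\sigma(o)$ if $o\in\pi_i^s$, and $\varepsilon_i(o)=-\sigma(o)$ if $o\in\pi_i^t$. Then
$$u_i(\pi_i^s)-u_i(\pi_i^t)=\sum_{o\text{ on }i\text{'s list}}\varepsilon_i(o)\,|u_i(o)|,\tag{4}$$
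and the numbers $d_{i\ell}=c^s_{i\ell}-c^t_{i\ell}$ run through the partial sums of her marks.

**Every partial sum lies in $\{-1,0,1\}$.** An item with different owners in rounds $s$ and $t$ appears on exactly two lists, with opposite marks. Swapping its owners between the two rounds reverses these two marks and changes nothing else on the lists.

Form a graph on the entries of all the lists. Join the two entries of each item. On each list, also join the first entry to the second, the third to the fourth, and so on. This graph is a union of two matchings, so it has no odd cycle. Colour it properly with $+1$ and $-1$.

The two entries of an item get opposite colours, so by swaps we can make every mark equal to its colour. The marks on each list then cancel in consecutive pairs, and the new partial sums satisfy $|d'_{i\ell}|\le1$.

The swaps preserve $c^s_{i\ell}+c^t_{i\ell}$. Hence $d'_{i\ell}\equiv d_{i\ell}\pmod 2$, and so $|d'_{i\ell}|\le|d_{i\ell}|$. By the identity $a^2+b^2=\frac12(a+b)^2+\frac12(a-b)^2$, the swaps change $\Phi$ by
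$$\tfrac12\sum_{i,\ell}\bigl((d'_{i\ell})^2-d_{i\ell}^2\bigr).$$
This would be negative if some $|d_{i\ell}|\ge2$. Minimality therefore gives $|d_{i\ell}|\le1$ for all $i,\ell$.

**One item closes the gap.** Suppose (4) is positive, and let $o$ be the first entry marked $+1$ on $i$'s list. The partial sums never exceed $1$. So, for $r\ge1$, the $(r+1)$-st plus, if there is one, comes after the $r$-th minus. Since the list is sorted, these two entries together contribute at most $0$ to (4). Thus (4) is at most $|u_i(o)|$.

As $o$ is marked $+1$, either $\sigma(o)=+1$ and $o\in\pi_i^s\setminus\pi_i^t$, or $\sigma(o)=-1$ and $o\in\pi_i^t$. In both cases
$$u_i(\pi_i^t\triangle o)=u_i(\pi_i^t)+|u_i(o)|\ \ge\ u_i(\pi_i^s).\qquad∎$$

**Proof of the Theorem.** Take the sequence from Lemma 1. It is PO, hence consistent, so Lemma 2 gives a balanced rearrangement that is still EF and PO. By proportionality, each agent $i$ gets at least $u_i(I)/n$ in her best round. By balance, she reaches that value in any other round after adding or removing at most one item. So every round is PROP1. ∎

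## 4. A prescribed number of rounds

Lemma 2 also gives the remaining main results of [1], for arbitrary real utilities. Running times below count arithmetic operations and comparisons.

The proof of Lemma 2 is an algorithm: while some $c^s_{i\ell}-c^t_{i\ell}\ge2$, perform the swaps for rounds $s$ and $t$. Each step takes time $O(knm)$ and lowers the integer $\Phi\in[0,knm^3]$. So balancing takes time $O(k^2n^2m^4)$.

An allocation is *EF1* if any envy of $i$ towards $j$ can be removed by deleting one item from $\pi_i$ or $\pi_j$. It is *weak EF1* if the envy can be removed by moving one item from one of these two bundles to the other.

**Corollary.**

**(a)** *If $n$ divides $k$, there is a proportional and PO sequence of length $k$ in which every round is PROP1.*

**(b)** *For $n=2$, every EF and PO sequence can be rearranged in polynomial time so that every round is weak EF1, and so that every round is EF1 if $k=2$. For every even $k$, a sequence with these properties exists and can be found in time $O(m(k+1)^m)$.*

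**(c)** *For $n=2$ and even $k$, an EF sequence in which every round is EF1 can be found in polynomial time.*

Parts (b) and (c), and part (a) without the per-round guarantee, are due to [1].

*Proof.* (a) Giving all of $I$ to each agent in $k/n$ rounds is proportional. As in [1], take a proportional sequence maximizing $\sum_iU_{ii}$. It is PO, since a Pareto improvement would still be proportional. Balance it. As in the proof of the Theorem, every round is then PROP1.

(b) We have $u_i(S)\ge u_i(I)/2$ if and only if $u_i(S)\ge u_i(I\setminus S)$. So, for two agents, proportionality is the same as EF, and PROP1 is the same as weak EF1. Balancing an EF and PO sequence therefore makes every round weak EF1.

Now let $k=2$, and suppose that $i$ envies $j$ in round $t$ of a balanced EF sequence. If $s$ is the other round, proportionality gives
$$u_i(\pi_i^s)\ \ge\ u_i(I)-u_i(\pi_i^t)=u_i(\pi_j^t)>u_i(\pi_i^t).$$
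By balance, $u_i(\pi_i^t\triangle o)\ge u_i(\pi_j^t)$ for some $o$. Whichever agent holds $o$, this is equivalent to $u_i(\pi_i^t\setminus\{o\})\ge u_i(\pi_j^t\setminus\{o\})$. So the round is EF1.

Existence for even $k$ is part (a). The maximization there takes time $O(m(k+1)^m)$, by trying every choice of how often agent 1 receives each item. For $m\ge2$ this absorbs the $O(k^2m^4)$ cost of balancing. For $m=1$ every sequence is already balanced.

(c) Start with two rounds. If $u_1(o)u_2(o)<0$, give $o$ in both rounds to the agent who values it positively. Give every other item once to each agent. This sequence is consistent. It is EF, because each item contributes a nonnegative amount to each $U_{ii}-U_{ij}$.

Balance it. Both rounds are then EF1 by the argument for $k=2$ in (b), which used only balance and EF. Repeat the two rounds $k/2$ times. ∎

## 5. Two remarks

**The number of rounds.** Scale the utilities to integers, and choose $V\ge1$ with $\sum_o|u_i(o)|\le V$ for all $i$. Then the Theorem holds with $k\le(nV)^{n^2}$.

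Indeed, apart from nonnegativity, the polytope at the end of Lemma 1 has $n(n-1)+1\le n^2$ constraints. Their coefficients are integers of absolute value at most $V$. The nonzero coordinates of a vertex solve a nonsingular $r\times r$ subsystem with $r\le n^2$. By Cramer's rule, the absolute value of its determinant is a common denominator. By Hadamard's inequality, this is at most $(\sqrt r\,V)^r\le(nV)^{n^2}$.

**Lemma 2 needs consistency.** Take two items, with $u_1=(1,1)$ and $u_2=(1,-1)$. Give each item once to each agent over two rounds. If the items go together, agent 1's utilities in the two rounds are $2$ and $0$. Otherwise agent 2's utilities are $1$ and $-1$. No single item closes either gap.
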